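\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cone}{\mathbb{C}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Lv}{\mathsf{L}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\trees}{\mathcal{P}_\ell^{b,u}}
\newcommand{\poset}{\mathcal{P\!P}_\ell^{b,u}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{#1}}

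\title{Pebble tree polytopes without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud realized the contraction poset on pebble trees as the face poset of a simple polytope, by classifying the flips between maximal pebble trees and checking a wall-crossing inequality for each of them.
We give a short proof that involves no flips.
It rests on two facts: the inequalities that are tight at a point of the polytope form a pebble tree, and a pebble tree can be read off from any vector in the relative interior of its cone.
We obtain the same fan and the same explicit inequalities, apart from a shift of index without which the explicit description is false.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The faces of the permutahedron correspond to chains of subsets, and those of the associahedron to families of pairwise nested or disjoint intervals.
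The pebble trees of V.~Pilaud~\cite{Pilaud} mix these two structures.
They are ordered trees whose nodes carry colored pebbles, so that in every subtree and for every color, the pebbles either match the leaves in number or fall short by one.
The main theorem of~\cite{Pilaud} says that their contraction poset is the face poset of a simple polytope, with an explicit normal fan and explicit inequalities.
The case of one color implies that the assocoipahedra, built as cell complexes by K.~Poirier and T.~Tradler~\cite{PoirierTradler}, are convex polytopes.

The proof in~\cite{Pilaud}, which is the only earlier one we know, has four stages.
It shows that pebble trees form a pseudomanifold, with five types of flips.
It computes a linear dependence for each type.
It obtains a complete fan from a criterion for triangulations, by exhibiting a vector covered only once.
Finally, it goes through the five types again to verify the wall-crossing inequalities.

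Here we start from the inequalities and compute the normal fan directly.
To a subtree we attach its interval of leaves and its set of balanced colors, and we recognize pebble trees by three conditions on these labels.
The inequalities of the polytope are indexed by labels and involve three submodular functions.
Each function enforces one of the three conditions on the tight labels, so that every normal cone is the cone of a pebble tree (Proposition~\ref{prop:tight}).
On the other hand, a positive combination of the rays of a pebble tree determines this tree (Proposition~\ref{prop:unique}).
Since a normal fan covers the space, no pebble tree can be missing, and the theorem follows.
We use no result of~\cite{Pilaud}, and nothing from polyhedral geometry beyond Farkas' lemma and the existence of the normal fan.

Theorem~\ref{thm:main} contains both the fan theorem and the polytope theorem of~\cite[Sects.~3.2 \& 3.3]{Pilaud}, for all parameters, with one correction.
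The term~$f_{[s,t]}$ in the inequalities of the arXiv version of~\cite{Pilaud} is replaced by~$f_{[s,t-1]}$.
Remark~\ref{rem:shift} gives a counterexample to the uncorrected description.
This does not affect the fan or its polytopality.

The rays and the shape of the inequalities are due to Pilaud, and both of our steps have classical models.
Proposition~\ref{prop:unique} adapts the uniqueness of nested expansions proved by A.~Zelevinsky~\cite[Thm.~5.1]{Zelevinsky}.
Proposition~\ref{prop:tight} is an uncrossing argument in the tradition of J.~Edmonds~\cite{Edmonds}; tight inequalities are analyzed in a similar spirit for nestohedra in~\cite[Sect.~9]{DosenPetric} and for pointed pseudo-triangulations in~\cite{RoteSantosStreinu}.
The results on nestohedra do not apply directly, as the sets indexing our rays do not form a building set in general.

Section~\ref{sec:combinatorics} recalls pebble trees (Section~\ref{subsec:trees}) and recognizes their sets of labels (Section~\ref{subsec:labels}).
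Section~\ref{sec:geometry} recalls normal fans (Section~\ref{subsec:preliminaries}), and then treats the cones (Section~\ref{subsec:cones}) and the polytope (Section~\ref{subsec:polytope}).

\section{Pebble tree combinatorics}
\label{sec:combinatorics}

We first trade the pebbles for sets of colors (Section~\ref{subsec:trees}), and then the tree for a set of labels (Section~\ref{subsec:labels}).
Throughout, we write $[n] := \{1, \dots, n\}$, we fix integers~$\ell \ge 1$ and~$b, u \ge 0$, and we set
\[
\Gamma := [b+u]
\qquad\text{and}\qquad
p := \ell b + \ell u - u = (\ell-1)(b+u) + b.
\]
We assume that~$\ell + b \ge 2$, since otherwise the only tree is a leaf and the polytope is a point.

\subsection{Pebble trees}
\label{subsec:trees}

Our trees are rooted and ordered, and a \defn{node} is a vertex which is not a leaf.
We identify each vertex with the \defn{subtree} formed by this vertex and all its descendants.
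The leaves are numbered~$1, \dots, \ell$ from left to right, so that the leaves of a subtree~$S$ form an interval~$\Lv(S)$ of~$[\ell]$.
A subtree is \defn{inner} if it is neither a leaf nor the whole tree.

\begin{definition}[\cite{Pilaud}]
A \defn{pebble tree} is a tree whose nodes carry pebbles with colors in~$\Gamma$, subject to two rules.
A node with only one child carries at least one pebble.
For every subtree~$S$ and color~$\gamma$, the number of pebbles of color~$\gamma$ in~$S$ is~$|\Lv(S)|$ or~$|\Lv(S)|-1$.
We let~$\Bl(S)$ be the set of colors for which this number is~$|\Lv(S)|$, called the \defn{balanced} colors of~$S$.
We write~$\trees$ for the set of pebble trees~$T$ with~$\ell$ leaves and~$\Bl(T) = [b]$.
\end{definition}

\begin{definition}[\cite{Pilaud}]
To \defn{contract} an inner subtree is to merge its top node with the parent of this node, pooling their pebbles and keeping the order of the leaves.
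The \defn{contraction poset}~$\poset$ is the set~$\trees$, where~$T \le T'$ when~$T$ is obtained from~$T'$ by contractions.
\end{definition}

Note that contracting~$S$ changes neither~$\Lv(R)$ nor~$\Bl(R)$ for the other subtrees~$R$.

\begin{lemma}
\label{lem:colors}
Attach a set~$\Bl(S) \subseteq \Gamma$ to each subtree~$S$ of a tree, with~$\Bl(S) = \varnothing$ for the leaves.
These are the sets of balanced colors of a pebble tree if and only if each node~$S$, with children~$C_1, \dots, C_k$, satisfies
\[
\Bl(C_1) \cap \dots \cap \Bl(C_k) \subseteq \Bl(S),
\qquad\text{with a strict inclusion if } k = 1.
\]
The pebbles are then uniquely determined.
\end{lemma}

\begin{proof}
Fix a color~$\gamma$, and let~$d(S) := 0$ if~$\gamma \in \Bl(S)$ and~$d(S) := 1$ otherwise.
By induction from the leaves, every subtree~$S$ contains~$|\Lv(S)| - d(S)$ pebbles of color~$\gamma$ if and only if every node~$S$ carries~$d(C_1) + \dots + d(C_k) - d(S)$ of them.
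This last number is negative exactly when~$\gamma$ lies in all~$\Bl(C_i)$ but not in~$\Bl(S)$.
For~$k = 1$, it is positive exactly when~$\gamma \in \Bl(S) \ssm \Bl(C_1)$.
\end{proof}

\subsection{Pebble tree labels}
\label{subsec:labels}

A \defn{label} is a pair~$(L,B)$ made of a nonempty interval~$L$ of~$[\ell]$ and a subset~$B$ of~$\Gamma$.
The label of a subtree~$S$ is~$(\Lv(S), \Bl(S))$.
The labels~$(\{i\}, \varnothing)$ of the leaves and the label~$([\ell],[b])$ of the root are called \defn{trivial}.
Two sets are \defn{nested} if one contains the other.

\begin{lemma}
\label{lem:labels}
Let~$N$ be a set of labels which contains the trivial ones and satisfies the following.
\begin{enumerate}[\rm(N1)]
\item If~$(L,B), (L',B') \in N$, then~$L$ and~$L'$ are nested or disjoint.
\item If~$(L,B), (L,B') \in N$, then~$B$ and~$B'$ are nested, and both lie in~$[b]$ if~$L = [\ell]$.
\item If~$(L,B), (L_1,B_1), \dots, (L_k,B_k) \in N$ with~$k \ge 2$ and~$L = L_1 \sqcup \dots \sqcup L_k$, then~$\bigcap_i B_i \subseteq B$.
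\end{enumerate}
Then~$N$ is the set of labels of the subtrees of some pebble tree of~$\trees$.
\end{lemma}

\begin{proof}
Order~$N$ by~$(L,B) \preceq (L',B')$ if~$L \subsetneq L'$, or if~$L = L'$ and~$B \subseteq B'$.
By~(N1) and~(N2), two elements are comparable exactly when their intervals meet, and~$([\ell],[b])$ is the maximum.
Hence the elements above a given one form a chain, and the Hasse diagram is a rooted tree with leaves~$(\{i\}, \varnothing)$.
The intervals of the children of a node~$(L,B)$ are disjoint since these children are incomparable, and they cover~$L$ since~$(\{i\}, \varnothing) \prec (L,B)$ for all~$i \in L$.
We order these children from left to right.
An only child has the form~$(L,B')$ with~$B' \subsetneq B$, and (N3) applies when there are several children.
We conclude by Lemma~\ref{lem:colors}.
\end{proof}

\begin{example}
For~$\ell = 1$, only~(N2) matters and we see the chains of the permutahedron.
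For~$b = u = 0$, only~(N1) matters and we see the interval families of the associahedron.
For~$(\ell,b,u) = (2,1,0)$, condition~(N3) allows any two of the labels~$(\{1\},\{1\})$, $(\{2\},\{1\})$ and~$([2],\varnothing)$, but not all three, and the polytope will be a triangle.
\end{example}

\section{Pebble tree geometry}
\label{sec:geometry}

After a reminder on normal fans (Section~\ref{subsec:preliminaries}), we show that the cones of distinct pebble trees have disjoint relative interiors (Section~\ref{subsec:cones}), and that every normal cone of the polytope is among them (Section~\ref{subsec:polytope}).

\subsection{Geometric preliminaries}
\label{subsec:preliminaries}

Let~$\PP$ be a nonempty polytope in a Euclidean space~$\HH$, given by finitely many inequalities~$\dotprod{\boldsymbol{a}_i}{\bx} \le c_i$ with~$\boldsymbol{a}_i \in \HH$.
The \defn{normal cone} at~$\bx \in \PP$ consists of the vectors of~$\HH$ whose scalar product is maximized over~$\PP$ at~$\bx$.
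We need two textbook facts, see~\cite[Sects.~1.4 \& 7.1]{Ziegler}.
\begin{itemize}
\item The normal cone at~$\bx$ is generated by the~$\boldsymbol{a}_i$ with~$\dotprod{\boldsymbol{a}_i}{\bx} = c_i$ (Farkas' lemma).
\item The normal cones form a complete fan of~$\HH$, the \defn{normal fan}. Its face poset is that of the nonempty faces of~$\PP$ under reverse inclusion. If its cones are simplicial, then~$\PP$ is full-dimensional and simple.
\end{itemize}

\subsection{Pebble tree cones}
\label{subsec:cones}

We think of~$i \in [\ell-1]$ as the \defn{gap} between the leaves~$i$ and~$i+1$.
The gaps of an interval~$L = [s,t]$ form the set~$L^\circ := [s,t-1]$.
For a label~$(L,B)$, let
\[
L \boxtimes B := L^\circ \sqcup (L \times B).
\]
The ground set~$I := [\ell] \boxtimes \Gamma$ splits into the \defn{blocks}~$I_0 := [\ell] \boxtimes [b]$ and~$I_j := [\ell] \times \{b+j\}$ for~$j \in [u]$.
Let~$\HH$ be the subspace of~$\R^I$ where the coordinates sum to zero on each block.
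Its dimension is~$|I| - u - 1 = \ell + p - 2$.
For~$J \subseteq I$ with characteristic vector~$\one_J$, define
\[
\br_J := \sum_{j=0}^u \big( |I_j| \, \one_{I_j \cap J} - |I_j \cap J| \, \one_{I_j} \big) \in \HH.
\]
These are the vectors of~\cite{Pilaud}, where the pair~$(i,\gamma)$ is numbered~$\ell\gamma + i - 1$.
We have~$\br_J = \pi(\one_J)$ for a linear map~$\pi : \R^I \to \HH$, whose kernel consists of the vectors that are constant on each block.
In particular, $\br_{L \boxtimes B} = \boldsymbol{0}$ for the trivial labels.

\begin{definition}[\cite{Pilaud}]
For a subtree~$S$ of~$T \in \trees$, let~$\lambda(S) := \Lv(S) \boxtimes \Bl(S)$ and~$\br_S := \br_{\lambda(S)}$.
The cone~$\Cone(T)$ is generated by the vectors~$\br_S$ for the inner subtrees~$S$ of~$T$.
The collection of all these cones is the \defn{pebble tree fan}.
\end{definition}

That it is indeed a fan will be part of Theorem~\ref{thm:main}.
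We first locate some vanishing coordinates.

\begin{lemma}
\label{lem:zeros}
Let~$S$ be a subtree of a pebble tree.
\begin{enumerate}[\rm(i)]
\item If~$\gamma \notin \Bl(S)$, some element of~$\Lv(S) \times \{\gamma\}$ lies in no~$\lambda(R)$ with~$R$ a subtree of~$S$.
\item If~$S$ is a node, some element of~$\lambda(S)$ lies in no~$\lambda(R)$ with~$R$ a proper subtree of~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:colors}, a node where~$\gamma$ is not balanced has a child where~$\gamma$ is not balanced.
Follow such children from~$S$ down to a leaf~$i$, and take~$(i,\gamma)$.

(ii) If~$S$ has several children, take the gap between two consecutive ones.
If it has an only child~$C$, apply~(i) to~$C$ and a color of~$\Bl(S) \ssm \Bl(C)$.
\end{proof}

\begin{proposition}
\label{prop:unique}
Give a weight~$w_S > 0$ to each inner subtree~$S$ of~$T \in \trees$.
Then the vector~$\sum_S w_S \, \br_S$ determines both~$T$ and the weights.
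In particular, the vectors~$\br_S$ are linearly independent.
\end{proposition}

\begin{proof}
For a node~$S$, let~$\by_S := \sum_R w_R \, \one_{\lambda(R)}$, where~$R$ ranges over the nodes strictly below~$S$.
The given vector is~$\pi(\by_T)$.
Now~$\by_T$ is nonnegative, and it vanishes somewhere on each block, by Lemma~\ref{lem:zeros}\,(ii) for~$I_0 = \lambda(T)$ and Lemma~\ref{lem:zeros}\,(i) for the others.
It is thus the only preimage of~$\pi(\by_T)$ with minimum zero on each block.

We now descend from the root.
Suppose that~$\Lv(S)$ and~$\by_S$ are known for a node~$S$.
The vector~$\by_S$ is the sum of the vectors~$w_C \, \one_{\lambda(C)} + \by_C$ over the children~$C$ of~$S$ which are not leaves, and these vectors are supported on the disjoint sets~$\Lv(C) \boxtimes \Gamma$.
Therefore:
\begin{itemize}
\item cutting~$\Lv(S)$ at the gaps where~$\by_S$ vanishes gives the intervals~$\Lv(C)$ of all children~$C$;
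\item by Lemma~\ref{lem:zeros}\,(i), $\Bl(C)$ is the set of colors~$\gamma$ such that~$\by_S$ is positive on all of~$\Lv(C) \times \{\gamma\}$;
\item by Lemma~\ref{lem:zeros}\,(ii), $C$ is a node exactly when~$\lambda(C) \ne \varnothing$, and then~$w_C$ is the minimum of~$\by_S$ on~$\lambda(C)$, which gives~$\by_C$ by subtraction.
\end{itemize}
This recovers the tree, the weights and the balanced colors, hence the pebbles by Lemma~\ref{lem:colors}.
Finally, adding a small multiple of a linear dependence to the weights would contradict their uniqueness.
\end{proof}

\subsection{Pebble tree polytope}
\label{subsec:polytope}

\begin{definition}
For a function~$f$ from the subsets of a finite set to~$\R_{\ge 0}$ with~$f_\varnothing = 0$, let~$\Delta f$ be the minimum of~$f_X + f_Y - f_{X \cup Y} - f_{X \cap Y}$ over all pairs~$X,Y$ that are not nested, or~$+\infty$ if there is no such pair.
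The function~$f$ is \defn{strictly submodular} if~$\Delta f > 0$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let~$f$ and~$g$ on~$[\ell]$ and~$h$ on~$\Gamma$ be strictly submodular functions with
\[
\Delta f > 2p \, (\max g + \max h)
\qquad\text{and}\qquad
\Delta g > (p+1) \max h.
\]
Let~$\PP$ be the set of all~$\bx \in \HH$ such that
\[
\dotprod{\br_{L \boxtimes B}}{\bx} \le \varphi(L,B) := f_{L^\circ} + g_L \, |B| + h_B
\qquad\text{for every label } (L,B).
\]
Then~$\PP$ is a simple polytope of dimension~$\ell + p - 2$, and its normal fan is the pebble tree fan.
Moreover, $T \mapsto \Cone(T)$ is an isomorphism from~$\poset$ to the face poset of this complete simplicial fan.
Hence~$\poset$ is isomorphic to the poset of nonempty faces of~$\PP$ under reverse inclusion.
\end{theorem}

The hypotheses are those of~\cite{Pilaud}, with~$4p$ relaxed to~$2p$.
They can always be met.
Indeed, the function~$q_X := |X| \, (n - |X|)$ on~$[n]$ satisfies $q_X + q_Y - q_{X \cup Y} - q_{X \cap Y} = 2 \, |X \ssm Y| \, |Y \ssm X|$, so we can take~$h$, then~$g$, then~$f$ to be large enough multiples of functions of this form.

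The theorem will follow from Proposition~\ref{prop:unique} and the next statement.

\begin{proposition}
\label{prop:tight}
For every~$\bx \in \PP$, there is~$T \in \trees$ such that the vectors~$\br_{L \boxtimes B}$ of the inequalities tight at~$\bx$ generate~$\Cone(T)$.
\end{proposition}

\begin{proof}
Set~$m(J) := \dotprod{\br_J}{\bx}$ for~$J \subseteq I$.
This function is additive on disjoint unions and vanishes on each block.
Call a label \defn{tight} if~$m(L \boxtimes B) = \varphi(L,B)$.
The \defn{reduction} of a label~$(L,B)$ is~$(L, B \cap [b])$ if~$L = [\ell]$, and~$(L,B)$ itself otherwise.
Reduction does not change the vector~$\br_{L \boxtimes B}$.
Let~$N$ consist of the trivial labels and the reductions of the tight labels.
By Lemma~\ref{lem:labels}, it suffices to check that~$N$ satisfies (N1), (N2) and (N3).

\medskip\noindent\textbf{Condition (N1).}
Suppose that~$(L,B), (L',B') \in N$, where~$L$ and~$L'$ meet but are not nested.
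Neither interval is a singleton or~$[\ell]$, so both labels are tight.
The sets~$L^\circ$ and~$L'^\circ$ are not nested, and have union~$(L \cup L')^\circ$ and intersection~$(L \cap L')^\circ$.
The inequalities of~$(L \cup L', \varnothing)$ and~$(L \cap L', \varnothing)$ thus give
\[
m(L^\circ) + m(L'^\circ) \le f_{L^\circ \cup L'^\circ} + f_{L^\circ \cap L'^\circ} \le f_{L^\circ} + f_{L'^\circ} - \Delta f.
\]
The inequality of~$(\{i\},\{\gamma\})$ gives~$m(\{(i,\gamma)\}) \le \max g + \max h$, and each of~$L \times B$ and~$L' \times B'$ has at most~$(\ell-1)(b+u) \le p$ elements.
This contradicts tightness, since
\[
m(L \boxtimes B) + m(L' \boxtimes B') \le f_{L^\circ} + f_{L'^\circ} - \Delta f + 2p \, (\max g + \max h) < \varphi(L,B) + \varphi(L',B').
\]

\medskip\noindent\textbf{Condition (N2).}
If~$B$ and~$B'$ are not nested, then~$(L,B)$ and~$(L,B')$ are not both tight, since
\[
m(L \boxtimes B) + m(L \boxtimes B') = m \big( L \boxtimes (B \cup B') \big) + m \big( L \boxtimes (B \cap B') \big) \le \varphi(L,B) + \varphi(L,B') - \Delta h.
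\]
So the color sets of the tight labels with a given interval form a chain.
This persists after reducing and adding the trivial labels, and reduction ensures the second half of~(N2).

\medskip\noindent\textbf{Condition (N3).}
If~$(K,A)$ is tight, the inequality of the label obtained by removing a color~$\gamma$ from~$A$, or adding it to~$A$, gives
\begin{equation}
\label{eq:increment}
m(K \times \{\gamma\}) \ge g_K - \max h \quad\text{if } \gamma \in A,
\qquad\quad
m(K \times \{\gamma\}) \le g_K + \max h \quad\text{if } \gamma \notin A.
\end{equation}
Take labels as in~(N3), and suppose that a color~$\gamma$ lies in all~$B_i$ but not in~$B$.
Each~$(L_i,B_i)$ is tight, as~$L_i \ne [\ell]$ and~$B_i \ne \varnothing$.
Since~$k \ge 2$, submodularity gives~$\sum_i g_{L_i} \ge g_L + \Delta g$.
Summing the first inequality of~\eqref{eq:increment} over the~$L_i$, we get
\begin{equation}
\label{eq:cover}
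m(L \times \{\gamma\}) \ge g_L + \Delta g - k \max h > g_L + (p+1-k) \max h.
\end{equation}
If~$L = [\ell]$ and~$\gamma > b$, the left side is zero while~$k \le \ell \le p+1$, which is absurd.
Otherwise, either~$L \ne [\ell]$ or~$\gamma \in [b]$.
Then~$k \le |L| \le p$, and~$(L,B)$ is not trivial, so it is the reduction of a tight label~$(L,A)$ with~$\gamma \notin A$.
Now~\eqref{eq:cover} contradicts the second inequality of~\eqref{eq:increment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set~$\PP$ contains the origin.
Every singleton~$\{e\} \subseteq I_j$ has the form~$L \boxtimes B$, and~$\dotprod{\br_{\{e\}}}{\bx} = |I_j| \, x_e$ on~$\HH$.
The coordinates are thus bounded above on~$\PP$, and as they sum to zero, $\PP$ is a polytope.
By Proposition~\ref{prop:tight}, each of its normal cones is the cone of a pebble tree.

Conversely, let~$T \in \trees$, and consider the sum of the vectors~$\br_S$ over its inner subtrees.
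As the normal fan is complete, this sum lies in the relative interior of some normal cone~$\Cone(T')$.
It is then a combination, with positive coefficients, of all generators of~$\Cone(T')$.
Proposition~\ref{prop:unique} gives~$T' = T$, so~$\Cone(T)$ is a normal cone.

Proposition~\ref{prop:unique} also shows that~$T \mapsto \Cone(T)$ is injective and that~$\Cone(T)$ is simplicial.
Hence~$\PP$ is simple and of dimension~$\dim \HH$.
Finally, the faces of~$\Cone(T)$ are obtained by dropping generators, and dropping~$\br_S$ amounts to contracting~$S$.
So~$T \mapsto \Cone(T)$ is a poset isomorphism.
\end{proof}

\begin{remark}
\label{rem:shift}
The arXiv version of~\cite{Pilaud} has~$f_L$ where we have~$f_{L^\circ}$, and this choice can give the wrong fan.
Take~$(\ell,b,u) = (3,0,1)$, any admissible~$g$ and~$h$, and~$f_X = c \, |X| \, (3-|X|)$ with~$c$ large.
Since~$\br_{I_0} = \boldsymbol{0}$, we have
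\[
\br_{[1,2] \boxtimes \{1\}} + \br_{[2,3] \boxtimes \varnothing} = \br_{\{1\} \boxtimes \{1\}} + \br_{\{2\} \boxtimes \{1\}}.
\]
With~$f_L$, the heights of the two labels on the left add up to~$4c + g_{[1,2]} + h_{\{1\}}$.
This is smaller than the sum~$4c + g_{\{1\}} + g_{\{2\}} + 2 h_{\{1\}}$ of the heights on the right.
So the two labels on the right are never tight together, and no other inequality has the direction of either.
Yet they are the labels of the two inner subtrees of a pebble tree, whose cone is therefore missing from the normal fan.
The cause is that a leaf has a zero vector but a positive height~$f_{\{i\}}$.

The particular shift is not important.
Apart from its nonnegativity, $f$ enters our proof only in~(N1).
The same proof therefore works when~$f_{L^\circ}$ is replaced by any nonnegative function~$F_L$ on intervals such that
\[
F_L + F_{L'} - F_{L \cup L'} - F_{L \cap L'} > 2p \, \big( \max g + \max h + \max\nolimits_i F_{\{i\}} \big)
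\]
whenever~$L$ and~$L'$ meet and are not nested.
In particular, $F_L = f_L$ is valid if~$b = u = 0$ or~$\ell \le 2$.
\end{remark}

\begin{remark}
The pseudomanifold property, from which the proof of~\cite{Pilaud} starts, is now a consequence: the pebble trees are the faces of a complete simplicial fan.
Moreover, every principal upper set of~$\poset$ is the face poset of a face of~$\PP$.
By the bijections of~\cite[Sects.~2.1 \& 2.2]{Pilaud}, for~$(b,u) = (1,0)$ these faces include realizations of the assocoipahedra.
\end{remark}

\end{document}
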